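# Asymptotics for monic quartic polynomials with Galois group $D_4$, $V_4$ or $C_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove asymptotic formulae, with explicit constants, for the number of monic integer quartics of height at most $H$ with Galois group $D_4$, $V_4$ or $C_4$. The three counts have orders $H^2(\log H)^2$, $H^{3/2}$ and $H(\log H)^4$. For $V_4$ and $C_4$, even the exponent of $H$ was previously unknown.

## 1. Introduction

Let $\|f\|$ be the largest absolute value of a coefficient of $f$. For a transitive group $G\le S_4$, let $N_G(H)$ be the number of irreducible polynomials
$$f=x^4+ax^3+bx^2+cx+d\in\mathbb Z[x],\qquad \|f\|\le H,$$
with Galois group $G$.

### Previous results

The best known estimates are those of Chow and Dietmann [3]:
$$N_{D_4}(H)\asymp H^2(\log H)^2,\qquad H^{3/2}\ll N_{V_4}(H)\ll H^2\log H,\qquad H\ll N_{C_4}(H)\ll H^2\log H .$$
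They raised the problem of finding asymptotic formulae.

Anderson, Chow, Dietmann, Hokken and Koymans [1] recently proved an asymptotic formula, of order $H^3\log H$, for *non-monic* $D_4$ quartics. As they record, it is the first such formula for a transitive group other than $S_n$, in either the monic or the non-monic setting. The only other orders of magnitude known were the monic $D_4$ count above and the order $H(\log H)^3$ for monic cyclic cubics. The latter is due to Wang and Xiao and corrects [8]; see [1, §1].

### The new result

**Theorem.** *As $H\to\infty$, for every $\varepsilon>0$,*

$$\text{(a)}\qquad N_{D_4}(H)=c_D\,H^2(\log H)^2+O(H^2\log H),$$

$$\text{(b)}\qquad N_{V_4}(H)=c_V\,H^{3/2}+O_\varepsilon(H^{4/3+\varepsilon}),$$

$$\text{(c)}\qquad N_{C_4}(H)=(c_C+o(1))\,H(\log H)^4,$$

*where*
$$c_D=\frac9{\pi^2}\Big(3\sqrt5+2\log\frac{1+\sqrt5}2\Big),\qquad 
c_V=2+\frac13\sum_{s\ge1}\frac{\gcd(s,2)}{s^2}\Big((s+4)^{3/2}-|s-4|^{3/2}\Big),$$
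$$c_C=\frac3{4\pi^2}\Bigg(\Big(1+\frac{\sqrt2}{24}\Big)\prod_{p\equiv1\ (4)}\Big(1+\frac2{(p+1)\sqrt p}\Big)-1\Bigg).$$

This solves the Chow–Dietmann problem for every quartic group except $A_4$, which we do not treat. The number $4c_C$ is also the leading constant in the count of cyclic quartic fields by discriminant [6].

### Method

Our setting is related to an idea of Tsang and Xiao [7]. An irreducible quartic has group $D_4$, $V_4$ or $C_4$ exactly when it is preserved by a rational involution of $\mathbb P^1$. The quartics preserved by a given involution form a lattice, in which $V_4$ and $C_4$ are detected by explicit square conditions. Tsang and Xiao use this to count $\mathrm{GL}_2(\mathbb Z)$-classes, ordered by invariants, for one involution at a time. We use Ferrari's representations (2.1), each of which determines such an involution.

For $D_4$ this gives a direct lattice point count, which sharpens the argument of [3, §3]. A $V_4$ quartic has three involutions, and we show that almost always one of them fixes $\infty$. For $C_4$ a classical norm condition gives a conic. We parametrise it by Gaussian integers, much as Eisenstein integers are used for cubics in [3, 8]. The main difficulty is to bound the contribution of large quadratic subfields without losing even one logarithm, and here we use Burgess's estimate.

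## 2. Preliminaries

Throughout, $H$ is large and $L=\log H$. We write $t\sim T$ for $T\le t<2T$, where $T$ is a power of $2$. The value of $\varepsilon$ may change from line to line. Other notation is local to §§2–3, to §4, and to §§5–7. We use four standard facts.

**(F1)** The Mahler measure is multiplicative, and is $\asymp\|f\|$ in bounded degree. Thus $\|gh\|\asymp\|g\|\|h\|$, and a monic $f$ with roots $\theta_i$ has $\prod_i\max(1,|\theta_i|)\asymp\|f\|$.

**(F2)** A bounded convex plane set of area $V$ containing the origin has $O(1+V)$ primitive integer points. Indeed, order these points by argument. With at most two exceptions, consecutive points form with the origin non-overlapping triangles of area at least $1/2$.

**(F3)** (van der Corput [4]; see also [5].) Let $N\ge 1$, and let $F''$ be continuous and monotone with $|F''|\asymp\lambda$ on an interval of length $O(N)$. Then $\sum_n(\{F(n)\}-\frac12)\ll N\lambda^{1/3}+\lambda^{-1/2}$. Consequently the number of integer points $(n,n')$ with $|n'-F(n)|\le\Delta$ is $O(N\Delta+N\lambda^{1/3}+\lambda^{-1/2})$.

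**(F4)** (Burgess [2], with $r=10$.) Let $\chi$ be a non-principal character to a squarefree modulus $q$. Its sum over an interval of length at most $J$, where $J\ge1$, is $O_\varepsilon(J^{9/10}q^{11/400+\varepsilon})$.

### The normal form

Let $R_f$ be the monic cubic resolvent of $f$, whose roots are $\theta_1\theta_2+\theta_3\theta_4$ and its two analogues. For $r\in\mathbb Z$, Ferrari's polynomial
$$(2x^2+ax+r)^2-4f=(a^2-4b+4r)x^2+2(ar-2c)x+r^2-4d$$
has discriminant $-16R_f(r)$. So the integer roots $r$ of $R_f$ correspond to representations
$$4f=(2x^2+\ell)^2-Dm^2,\qquad \ell=ax+r,\quad m=wx+v,\tag{2.1}$$
with $D,w,v\in\mathbb Z$ and $\gcd(w,v)=1$. If $D\neq0$, then $m$ is determined up to sign.

Conversely, (2.1) defines an integral $f$ exactly when $\ell^2\equiv Dm^2\pmod 4$. Extending $m$ to a basis of $\mathbb Zx+\mathbb Z$, we see that this is equivalent to
$$D\equiv0,1\pmod4,\qquad \ell\equiv Dm\pmod 2.\tag{2.2}$$

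For irreducible $f$, the involution of [7] is the deck transformation of the degree two map $(2x^2+\ell)/m$. It fixes $\infty$ exactly when $w=0$.

## 3. The group $D_4$

We count triples $(D,\pm m,\ell)$ with $D\ne0$ that satisfy (2.2) and give $\|f\|\le H$. A $D_4$ quartic arises from exactly one triple, and any $f$ arises from at most three.

The other irreducible $f$ that arise have group $V_4$ or $C_4$, and number $O(H^2L)$ by [3]. A reducible $f$ that arises is a product of two monic quadratics, because an irreducible cubic factor would make $R_f$ irreducible. By (F1) there are $O(H^2L)$ such products. So the number of triples is $N_{D_4}(H)+O(H^2L)$.

By (F1) we have $r\ll H$. Hence $\|\ell\|\ll H$ and $\|\ell^2-Dm^2\|\ll H$. Put $A=\sqrt{|D|}\,\|m\|$, so that $A\ll H$. For $1\le Z\ll H$,
$$\#\{(D,m):A\le Z\}\ll Z^2L.\tag{3.1}$$

Fix a large constant $C$. If $D<0$ or $A\le C\sqrt H$, then both $A$ and $\|\ell\|$ are $O(\sqrt H)$. These cases give $O(H^2L)$ triples.

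In the remaining cases $D>0$ and $\|\ell-\sqrt Dm\|\,\|\ell+\sqrt Dm\|\ll H$, and the larger factor is at least $A$. So for exactly one sign of $m$, the polynomial $e=\ell-\sqrt D\,m$ has $\|e\|<A$, and then $\|e\|\ll H/A$. We use this sign, so that $m$ now runs over all primitive vectors. By (3.1), the range $A>H/C$ contributes $O(H^2L)$.

Suppose that $C\sqrt H<A\le H/C$. We have
$$f=x^4+x^2\ell+\tfrac12\sqrt D\,me+\tfrac14e^2.$$
The condition $\|f\|\le H$ therefore lies between two conditions of the form
$$\|me\|\le\frac{2H}{\sqrt D}\Big(1+O\Big(\frac AH+\frac H{A^2}\Big)\Big).$$
Let $V(m)$ be the area of the convex set $\{e\in\mathbb Rx+\mathbb R:\|me\|\le1\}$, which has diameter $O(1/\|m\|)$. By (2.2), $e$ runs over a translate of $2\mathbb Z^2$. So the number of $\ell$ is
$$\frac{H^2}DV(m)+O\Big(\frac HA+\frac{H^3}{A^4}\Big).$$
The errors sum to $O(H^2L)$ by (3.1). Summing over $D\equiv0,1\pmod4$ gives
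$$N_{D_4}(H)=H^2\sum_{\substack{m\text{ primitive}\\ \|m\|\le H}}V(m)\Big(\min\Big(\frac L2,\log\frac H{\|m\|}\Big)+O(1)\Big)+O(H^2L).\tag{3.2}$$

The function $V$ is homogeneous of degree $-2$, and is invariant under sign changes and interchange of $w,v$. For $0\le s\le1$, $V(x+s)$ is the area of the set $|e_1|,|e_0+se_1|,|se_0|\le1$. With $\phi=(1+\sqrt5)/2$, this area is $4$ for $s\le1/\phi$, and $4-(1+s-1/s)^2/s$ otherwise. Hence
$$\kappa:=8\int_0^1V(x+s)\,ds=12\sqrt5+8\log\phi .$$
The sum of $V$ over all integer vectors of norm $n$ is $\kappa/n+O(n^{-2})$. By Möbius inversion, its sum over primitive $m$ with $\|m\|\le W$ is $6\pi^{-2}\kappa\log W+O(1)$. Partial summation shows that the sum in (3.2) equals
$$\frac{6\kappa}{\pi^2}\int_0^L\min(L/2,L-t)\,dt+O(L)=\frac{9\kappa}{4\pi^2}L^2+O(L).$$
This proves (a). ∎

## 4. The group $V_4$

For a $V_4$ quartic put
$$A_1=(\theta_1+\theta_2-\theta_3-\theta_4)^2,\quad A_2=(\theta_1+\theta_3-\theta_2-\theta_4)^2,\quad A_3=(\theta_1+\theta_4-\theta_2-\theta_3)^2.$$
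These are the values of $Dw^2$ in the three representations (2.1). They are distinct integers, and $A_1A_2A_3=(a^3-4ab+8c)^2$. Part (b) follows from the next two propositions.

**Proposition 4.1.** *The number of $V_4$ quartics with $\|f\|\le H$ and $A_1A_2A_3=0$ is $c_VH^{3/2}+O(H^{4/3})$.*

*Proof.* If some $A_i=0$, then $-a/2$ is a sum of two roots, hence an integer. So
$$f=(x^2+sx)^2+p(x^2+sx)+q,\qquad s,p,q\in\mathbb Z .$$
Conversely, every such $f$ has some $A_i=0$. Its discriminant is $(s^4-4ps^2+16q)(p^2-4q)^2$. If it is irreducible, its group is $V_4$ exactly when
$$s^4-4ps^2+16q=y^2\quad\text{for an integer }y\ge0.\tag{4.1}$$

*Reducible solutions.* Suppose that $f$ is reducible and satisfies (4.1). Since $f(-s-x)=f(x)$, we can write $f=g_1g_2$ with monic integer quadratics such that either $g_2(x)=g_1(-s-x)$, or $g_i=x^2+sx+n_i$ for both $i$. Take $\|g_1\|\le\|g_2\|$ and $\|g_1\|\sim R$. Then $R\ll\sqrt H$ and $\|g_2\|\ll H/R$, and there are $O(R^2)$ choices of $g_1$.

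In the first case $g_1(-s)\ll H/R$, which leaves $O(\sqrt{H/R})$ values of $s$. In the second case (4.1) reads $(s^2-4n_1)(s^2-4n_2)=y^2$. This leaves $O(\sqrt{H/R})$ values of $n_2$ unless $s^2=4n_1$, and that exception gives $O(H/\sqrt R)$ polynomials. Summing over $R$, there are $O(H^{5/4})$ reducible solutions.

*All solutions.* We count solutions of (4.1) with $|2s|,|s^2+p|,|sp|,|q|\le H$. The value $s=0$ gives $2H^{3/2}+O(H)$. The values $s$ and $-s$ contribute equally, so let $1\le s\le\sqrt{2H}$.

Let $\lambda(t)$ be the measure of $\{y\ge0:|y^2-t|\le16H\}$. This function is unimodal, and $\lambda(t)\ll H/\sqrt{H+|t|}$. Integrality of $q$ means that $4\mid y$ when $s$ is even, and that $y^2\equiv1-4p\pmod{16}$ when $s$ is odd. These conditions on $(p,y)$ have density $\gcd(s,2)/8$. Summing over $y$ and then over $p$, the count for a given $s$ is
$$\frac{\gcd(s,2)}8\int\lambda(s^4-4ps^2)\,dp+O(H/s),$$
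where the integral is over $|p|\le H/s$, $|s^2+p|\le H$.

For $s>H^{1/3}$ the integral is $O(H^2/s^3)$, and these $s$ contribute $O(H^{4/3})$.

For $s\le H^{1/3}$ the condition $|s^2+p|\le H$ is redundant, except on a negligible unit interval when $s=1$. Shifting the range of $p$ by $s^2/4$ changes the integral by $O(s^2\sqrt{H/s})$, and these errors sum to $O(H^{4/3})$. The shifted integral is
$$\frac1{4s^2}\int_{-4sH}^{4sH}\lambda(t)\,dt=\frac{4H^{3/2}}{3s^2}\Big((s+4)^{3/2}-|s-4|^{3/2}\Big).$$
This is $O(H^{3/2}s^{-3/2})$, so extending the sum to all $s\geq 1$ costs $O(H^{4/3})$. ∎

**Proposition 4.2.** *The number of $V_4$ quartics with $\|f\|\le H$ and $A_1A_2A_3\ne0$ is $O(H^{4/3+\varepsilon})$.*

*Proof.* Order the roots by decreasing modulus. Fix ranges $\max(1,|\theta_i|)\sim S_i$ and put $S=S_1$, so that $SS_2S_3S_4\ll H$. We have $4\theta_4=-a\pm\sqrt{A_1}\pm\sqrt{A_2}\pm\sqrt{A_3}$, and $a$ together with these signed square roots determines $f$. So each triple $(A_1,A_2,A_3)$ comes from $O(S_4)$ polynomials. It suffices to prove that
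$$\#\{(A_1,A_2,A_3)\}\ll H^\varepsilon S^{4/3}S_2S_3.\tag{4.2}$$

Below, $\{i,j,l\}=\{1,2,3\}$. We have $A_i\ll S^2$. The identity $A_2-A_3=4(\theta_1-\theta_2)(\theta_3-\theta_4)$ and its analogues give
$$0<|A_i-A_j|\ll ST_l,\qquad T_1=S_3,\quad T_2=T_3=S_2.\tag{4.3}$$
Since $A_1A_2A_3$ is a nonzero square, we can write $A_i=u_ju_lw_i^2$ with $w_i\ge1$ and pairwise coprime nonzero integers $u_i$. We take the $u_i$ positive if all the $A_i$ are positive. Fix ranges $|u_i|\sim U_i$, and put
$$W_i=S/\sqrt{U_jU_l},\qquad P_i=U_iW_i .$$
Then $w_i\ll W_i$ and $P_1P_2P_3=S^3$.

*Counting two of the pairs $(u,w)$.* Let $Q_l$ be the number of possible $(u_i,w_i,u_j,w_j)$. By (4.3),
$$0<|u_jw_i^2-u_iw_j^2|\ll E:=ST_l/U_l ,$$
so we may assume that $E\gg1$. Write $(w_i,w_j)=g(w_i',w_j')$ with $w_i',w_j'$ coprime. Then $g\ll\sqrt E$. For each $g$ we count in two ways.

First fix $(w_i',w_j')$. The primitive vector $(u_i,u_j)$ lies in a symmetric convex set of area
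$$\ll \frac E{g^2}\min\Big(\frac{U_i}{w_i'^2},\frac{U_j}{w_j'^2}\Big)\le\frac{E\sqrt{U_iU_j}}{g^2w_i'w_j'}.$$
By (F2) the total is $\ll (W_iW_j+L^2E\sqrt{U_iU_j})/g^2$.

Alternatively fix $(u_i,u_j)$. The primitive vector $(w_i',w_j')$ lies in an ellipse or a truncated hyperbolic region. This is covered by $O(L)$ symmetric convex sets of area $O(E/(g^2\sqrt{U_iU_j}))$. By (F2) the total is $\ll L(U_iU_j+E\sqrt{U_iU_j}/g^2)$.

Hence $Q_l\ll L^2(E\sqrt{U_iU_j}+\mu)$, where
$$\mu=\sum_{g\ll\sqrt E}\min\Big(U_iU_j,\frac{W_iW_j}{g^2}\Big)\ll\min\Big(\sqrt{P_iP_j},\ W_iW_j,\ \sqrt E\,U_iU_j\Big).$$
Now $E\sqrt{U_iU_j}=S^2T_l/P_l$. Since $E\gg 1$, we also have
$$\mu P_l\ll(\sqrt E\,U_iU_j)^{2/3}(W_iW_j)^{1/3}P_l=S^{5/3}E^{1/3}U_l^{2/3}\ll S^{5/3}(EU_l)^{2/3}\le S^{7/3}T_l .$$
This gives the two bounds
$$Q_l\ll L^2\,\frac{S^{7/3}T_l}{P_l},\qquad Q_l\ll L^2\Big(\frac{S^2T_l}{P_l}+\frac{S^{3/2}}{P_l^{1/2}}\Big).\tag{4.4}$$

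*Counting the third pair.* If $S_2\ge S/16$, take $l=1$. There are $O(P_1)$ pairs $(u_1,w_1)$, and the first bound in (4.4) gives (4.2).

Suppose that $S_2<S/16$. Then $\theta_1$ is real, so all the roots are real. Also $A_i\asymp S^2$ and $w_i\asymp W_i$ for every $i$. Choose $l$ with $P_l\ge S$, and put $\delta=S_2S_3/(ST_l)$. By (4.3), there is an index $j\ne l$ with
$$\frac{u_jw_l^2}{u_lw_j^2}=\frac{A_l}{A_j}=1+O(\delta).$$
With $\gamma=u_j/w_j^2\asymp U_l/W_l^2$, this gives both
$$u_l=\gamma w_l^2+O(\delta U_l)\qquad\text{and}\qquad w_l=\sqrt{u_l/\gamma}+O(\delta W_l).$$
Apply (F3) to the first relation if $W_l\le U_l$, and to the second otherwise. Given the other two pairs, there are then $O(\delta P_l+P_l^{1/3})$ pairs $(u_l,w_l)$. By (4.4),
$$Q_l(\delta P_l+P_l^{1/3})\ll L^2\big(S^{4/3}S_2S_3+S^2T_lP_l^{-2/3}+S^{3/2}P_l^{-1/6}\big)\ll L^2S^{4/3}S_2S_3 .$$
This proves (4.2). ∎

## 5. The group $C_4$: parametrisation and two lemmas

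Let $f$ be a $C_4$ quartic. Let $F=\mathbb Q(\sqrt u)$, with $u$ squarefree, be the quadratic subfield of its splitting field. Over $F$, (2.1) factors as $f=g\bar g$, where $g=x^2-\alpha x+\beta\in\mathcal O_F[x]$ and the bar denotes conjugation in $F$. Put $\delta=\alpha^2-4\beta$.

It is classical that $F(\sqrt\delta)/\mathbb Q$ is cyclic quartic if and only if $N\delta\in u\mathbb Q^{\times2}$. So the pairs
$$(\alpha,\delta)\in\mathcal O_F^2,\qquad \delta\equiv\alpha^2\pmod 4,\qquad N\delta\in u\mathbb Q^{\times2}\tag{5.1}$$
map two-to-one onto the $C_4$ quartics with subfield $F$.

Write $2\delta=e+n'\sqrt u$. The norm condition says that $e^2=u(n'^2+k'^2)$ for an integer $k'\ge1$. Thus $u>1$ and $u\mid e$. Extracting $\pm\gcd(n',k')$, we obtain integers $m\ne0$, $n$ and $k,y\ge1$ with
$$2\delta=m(uy+n\sqrt u),\qquad n^2+k^2=uy^2,\qquad\gcd(n,k)=1.\tag{5.2}$$
In particular $y$ is odd, and $u$ has no prime factor $\equiv3\pmod4$. The pair $(n,k)$ determines $u$ and $y$. Interchanging $g$ and $\bar g$ if necessary, we take $n\ge0$.

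Put $\xi=\sqrt\delta$ and $\eta=\sqrt{\bar\delta}$. These are real if $m>0$ and purely imaginary if $m<0$. They satisfy
$$\xi^2+\eta^2=muy,\qquad 2|\xi\eta|=|m|k\sqrt u.\tag{5.3}$$
Let $\theta,\theta'$ be roots of least modulus of $g,\bar g$. Then
$$\alpha=2\theta\pm\xi,\qquad\bar\alpha=2\theta'\pm\eta.\tag{5.4}$$

A *box* is a choice of ranges
$$\sqrt u\sim P,\quad k\sim K,\quad y\sim Y,\quad |m|\sim M,\quad\max(1,|\theta|)\sim A,\quad\max(1,|\theta'|)\sim B .$$
For a box put
$$X=P\sqrt{MY},\qquad X'=K\sqrt{M/Y},\qquad C=\max(A,B),\qquad C'=\min(A,B).$$
Then $|\xi|\asymp X$, $|\eta|\asymp X'$ and $XX'=MKP$. By (F1), we need only consider boxes with
$$A\max(A,X)\cdot B\max(B,X')\ll H.\tag{5.5}$$
In particular, each of the six parameters takes $O(L)$ values.

Write $2\alpha=-a+w\sqrt u$ with $w\in\mathbb Z$. By (5.4),
$$w\sqrt u=\pm\xi\pm\eta+O(C),\tag{5.6}$$
and once $\delta$ and $w$ are known there are $O(C')$ choices of $a$.

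Let $R=R(P,K,Y)$ be the number of pairs $(n,k)$ as in (5.2), with $n\ge 0$, in the given ranges. Let $\nu$ be the number of quadruples $(n,k,m,w)$ arising from the box. We have shown that
$$\#\{f\text{ in the box}\}\ll C'\nu,\qquad\nu\ll RM(1+C/P).\tag{5.7}$$

**Lemma 5.1.**

1. *$R\ll PK+\min(P^2,Y)$.*
2. *If $Y>PK$, then each $y$ occurs for $O(y^\varepsilon)$ of the pairs $(n,k)$.*
3. *$\sum_{K<P}R(P,K,Y)\ll P^2$.*
4. *If $K<P\ll H$, then $\sum_{Y\ll H^2}R(P,K,Y)\ll P^2L/\log(P/K)$.*

*Proof.* Since $n+ik$ is primitive, unique factorisation in $\mathbb Z[i]$ gives $n+ik=\varpi z^2$, with $\varpi,z$ primitive, $|\varpi|^2=u$ and $|z|^2=y$. As $n\ge0$,
$$|\arg(\varpi z^2)|\ll\frac k{y\sqrt u}\ll\frac K{PY}.$$
Apply (F2) to sectors. Each of the $O(P^2)$ values of $\varpi$ allows $O(1+K/P)$ values of $z$. Each of the $O(Y)$ values of $z$ allows $O(1+PK/Y)$ values of $\varpi$. This proves (1), and with the divisor bound it proves (2). Only the upper bound on $k$ was used, so (3) follows too.

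For (4), fix $\varpi$. Suppose that $z$ and $z'\ne\pm z$ both occur with $k\sim K$, and that $|z|\le|z'|$. Then
$$1\le|\operatorname{Im}(z\overline{z'})|\ll|z||z'|\frac K{P|z|^2},$$
so $|z'|\gg(P/K)|z|$. This proves (4) when $P/K$ exceeds a suitable constant. Otherwise (4) follows from (1). ∎

In the next lemma it is essential that the first term carries no factor $y^\varepsilon$.

**Lemma 5.2.** *Let $y\geq 1$ be odd, and let $t(y)^2$ be its largest square divisor. Let $I,I'$ be intervals of lengths $J\ge y^{3/10}$ and $N$. Then*
$$\#\{(j,w)\in \mathbb Z^2\cap (I\times I'):w^2\equiv j\ (\mathrm{mod}\ y)\}\ll_\varepsilon J(1+N/y)+N\,t(y)\,y^{-1+\varepsilon}.$$

*Proof.* Put $G=y^{1/500}$, and sort the $j$ according to $h=\gcd(j,y)$. Working at each prime power shows that, for a given $j$, the solutions $w$ lie in at most $2^{\omega(y)}$ classes modulo $y/t(h)$. Since $t(h)\le\min(\sqrt h,t(y))$, the divisors $h>G$ contribute
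$$\ll y^\varepsilon\sum_{h\mid y,\ h>G}\Big(1+\frac Jh\Big)\Big(1+\frac{Nt(h)}y\Big)\ll y^{2\varepsilon}\Big(1+\frac J{\sqrt G}\Big(1+\frac Ny\Big)+\frac{Nt(y)}y\Big).$$
This is acceptable.

Let $\rho(j)$ be the number of square roots of $j$ modulo $y$. It remains to show that the sum of $\rho(j)$ over $j\in I$ with $h\le G$ is $O(J)$.

Write $j=hj'$ and $y=hy'$, so that $\gcd(j',y')=1$. If a prime factor of $y'$ divides $h$ to an odd power, then $\rho(j)=0$. For every other $h$,
$$\rho(hj')=t(h)\prod_{p\mid y'}\Big(1\pm\Big(\frac{j'}p\Big)\Big),$$
with signs independent of $j'$. Expand the product, detect $\gcd(j',y')=1$ by Möbius inversion, and apply (F4) to each non-principal character. This gives
$$\sum_{j\in I,\ \gcd(j,y)=h}\rho(j)=\frac Jy\,t(h)\varphi(y')+O\big(t(h)J^{9/10}y^{11/400+\varepsilon}\big).$$
The same expansion shows that $t(h)\varphi(y')$ is the sum of $\rho(j)$ over all $j$ modulo $y$ with $\gcd(j,y)=h$. Since $\sum_{j\bmod y}\rho(j)=y$, the main terms total at most $J$. The errors for $h\le G$ total
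$$\ll Jy^{1/1000-3/100+11/400+\varepsilon}\ll J.\qquad∎$$

## 6. Large quadratic subfields

**Proposition 6.1.** *Let $P_0$ be a sufficiently large power of $2$. The number of $C_4$ quartics with $\|f\|\le H$ and $\sqrt u\ge P_0$ is*
$$O(HL^4/P_0+HL^3\log L),$$
*with an absolute implied constant.*

*Proof.* For fixed $P,K,Y$, both $X$ and $X'$ are proportional to $\sqrt M$. By (5.5),
$$ABXX'\ll H,\qquad ABX\ll H/B,\qquad C'X(1+X')\ll H/C .$$
Summing a geometric series in $M$, and then summing over $A$ and $B$, gives
$$\sum_{M,A,B}ABXX'\ll HL^2,\qquad\sum_{M,A,B}ABX\ll HL,\qquad\sum_{M,A,B}C'X(1+X')\ll H.\tag{6.1}$$

If $K\ge P$ or $Y\le PK$, then $R\ll PK$ by Lemma 5.1(1). By (5.7), the box contains $O(C'XX'+ABXX'/P)$ quartics. By (6.1), all such boxes with $P\ge P_0$ contribute $O(HL^3+HL^4/P_0)$.

From now on let $K<P$ and $Y>PK$, so that $R\ll P^2$. We claim that the box contains
$$\ll\frac R{P^2}\cdot\frac{ABXX'}K+\frac R{P^2}\,ABX+C'X(1+X')+H^{0.99}\tag{6.2}$$
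quartics.

This claim implies the proposition. By (6.1) and Lemma 5.1(4), the first term sums to
$$\ll HL^3\sum_P\sum_{K<P}\frac1{K\log(P/K)}\ll HL^3\sum_P\frac1{\log P}\ll HL^3\log L ,$$
where $P$ and $K$ run over powers of $2$. The second term sums to $O(HL^3)$ by (6.1) and Lemma 5.1(3). The last two terms also sum to $O(HL^3)$.

We now prove (6.2). If $C\ge P$, then (5.7) gives the first term. If $C<P$ and $Y\ge X$, then (5.7) gives $\nu\ll P^2M=X^2/Y\le X$, which suffices. So assume that $C<P$ and $Y<X$.

We have $X>P^{3/2}$ and $X'/X=K/(PY)<P^{-2}$. Since $P_0$ is large, $\xi$ dominates the right side of (5.6). The left side is real, so $m>0$. Also $|w|\asymp W:=X/P$. Squaring (5.6) and using (5.3) gives
$$w^2=m(y+\kappa)+O(J),\qquad\kappa=\pm k/\sqrt u,\qquad J=XC/P^2,$$
where $|\kappa|<1$. The integer $j=w^2-my$ therefore satisfies
$$j=\frac\kappa{y+\kappa}\,w^2+O(J),\qquad\frac\kappa{y+\kappa}\ll\frac{X'}X.\tag{6.3}$$

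*Case 1: $P\ge X^{7/20}$.* By (6.3), $j\ll X(X'+C)/P^2$. So there are $O(X^{0.95}(X'+C))$ pairs $(w,j)$. Each pair determines the nonzero integer $my$. By the divisor bound and Lemma 5.1(2), it leaves $O(X^\varepsilon)$ choices of $(m,n,k)$. Hence
$$C'\nu\ll C'XX'+ABX^{0.96}.$$
Since $AB\le X^2$, the last term is at most $(ABX)^{0.99}\ll H^{0.99}$.

*Case 2: $P<X^{7/20}$.* Now $J\ge X^{3/10}\gg y^{3/10}$. Fix $(n,k)$ and the sign of $\kappa$. Cut the range $|w|\ll W$ into $\lceil X'/C\rceil$ equal intervals. On each of them, (6.3) confines $j$ to an interval of length $O(J)$. The pair $(w,j)$ determines $m$, and $w^2\equiv j\pmod y$. So Lemma 5.2 bounds the number of pairs $(m,w)$ by
$$\ll J\Big(1+\frac{X'}C+\frac WY\Big)+Wt(y)Y^{-1+\varepsilon}.$$
Here $W/Y=X'/K$. By Cauchy–Schwarz, Lemma 5.1(2) and the bound $\sum_{y<2Y}t(y)^2\ll Y^{3/2}$,
$$\sum_{(n,k)}t(y)\ll R^{1/2}Y^{3/4+\varepsilon}\ll PY^{3/4+\varepsilon}.$$
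Therefore
$$\nu\ll\frac R{P^2}\,X\Big(C+X'+\frac{CX'}K\Big)+X .$$
Multiplying by $C'$, and using $CC'=AB$ and $R\ll P^2$, gives (6.2). ∎

## 7. A fixed quadratic subfield

**Proposition 7.1.** *Fix a squarefree $u>1$ with no prime factor $\equiv3\pmod4$, and let $\Delta$ be the discriminant of $F=\mathbb Q(\sqrt u)$. The number of $C_4$ quartics with $\|f\|\le H$ and subfield $F$ is*
$$\Big(\frac\gamma{8\Delta^{3/2}}+o(1)\Big)HL^4,\qquad\text{where}\quad\gamma=\frac6{\pi^2}\prod_{p\mid\Delta}\frac{2p}{p+1}.$$

*Proof.* Implied constants may depend on $u$.

**Step 1: separating the roots.** Call $f$, or the pair $(\alpha,\delta)$, *generic* if $\delta$ is totally positive and
$$L\le|\theta|\le\xi/L,\qquad L\le|\theta'|\le\eta/L.\tag{7.1}$$
If $m<0$, the roots of $g$ are complex conjugates, so $X\ll A$. Thus every non-generic $f$ lies in a box where $A\ll L$, or $X\ll AL$, or $B\ll L$, or $X'\ll BL$.

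By Lemma 5.1(1) and (5.7), every box contains $O(ABXX')$ quartics. Index the boxes by $M,A,X,B,X'$, noting that $X$ and $X'$ are powers of $\sqrt2$. The sum of $AX$ over pairs with $A\max(A,X)\sim G$ is $O(GL)$. It is $O(G\log L)$ if we also require $A\ll L$ or $X\ll AL$. The same holds for $(B,X')$, with $G'$ in place of $G$.

We have $\sum_{GG'\ll H}GG'\ll HL$, and $M$ takes $O(L)$ values. So there are $O(HL^3\log L)$ non-generic quartics.

We now drop the normalisation $n\ge0$. We count all generic pairs (5.1) and divide by $2$ at the end.

**Step 2: counting $\alpha$.** Let $\mathcal D$ be the set of totally positive $\delta\in\mathcal O_F$ that are squares modulo $4$ and satisfy $N\delta\in u\mathbb Q^{\times2}$. Fix $\delta\in\mathcal D$ and write $\xi=H^\sigma$, $\eta=H^\tau$. We may assume that $\sigma,\tau\ge0$ and $h:=\sigma+\tau\le1$.

The solutions of $\alpha^2\equiv\delta\pmod4$ form one class modulo $2\mathcal O_F$. Indeed, if $\alpha,\alpha'$ are solutions, then $\zeta=(\alpha-\alpha')/2$ satisfies $\zeta^2+\alpha'\zeta\in\mathcal O_F$, so $\zeta$ is integral. Hence, for each of the four choices of sign in (5.4), the point $(\theta,\theta')$ runs over a translate of the lattice $\mathcal O_F\subset\mathbb R^2$, of covolume $\sqrt\Delta$. Under (7.1), different choices of sign give different $\alpha$.

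All roots of a generic $f$ have modulus at least $L$. Therefore
$$\|f\|=|f(0)|=|\theta\theta'|\,\xi\eta\,(1+O(1/L)).$$
Consider the region defined by (7.1) and $|\theta\theta'|\le Z:=H/(\xi\eta)$. On the curve $|\theta\theta'|=v\le Z$, the range of $\log|\theta|$ has length
$$L\lambda(\sigma,\tau)+O\big(\log L+\log(Z/v)\big),\qquad\lambda(\sigma,\tau)=\max\big(0,\min(\sigma,\tau,1-h,2h-1)\big).$$
Integrating over $0<v\le Z$ in each quadrant, the region has area $4Z(L\lambda+O(\log L))$.

This formula still holds if the defining bounds are multiplied by factors $1+O(1/L)$. Moving a point of the region within a lattice cell changes $|\theta|$ and $|\theta'|$ only by such factors. So the number of generic $\alpha$ with $\|f\|\le H$ is
$$\frac{16H}{\sqrt\Delta\,\xi\eta}\big(L\lambda(\sigma,\tau)+O(\log L)\big).\tag{7.2}$$

**Step 3: counting $\delta$.** Let $\upsilon>1$ generate the totally positive units. The set $\mathcal D$ is stable under multiplication by $\upsilon^{\pm2}$. We show that, as $v\to\infty$,
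$$\#\{\delta\in\mathcal D/\langle\upsilon^2\rangle:\xi\eta\le v\}=\Big(\frac{\gamma\log\upsilon}{2\Delta}+o(1)\Big)v\log v.\tag{7.3}$$

Write $\delta=q\delta_0$, where $q$ is a positive integer and $\delta_0\in\mathcal O_F$ is divisible by no rational prime. The ramified primes are exactly those dividing $u$. So the norm condition is equivalent to
$$(\delta_0)=(\sqrt u)\,\mathfrak a^2,$$
where $\mathfrak a$ is an integral ideal divisible by no rational prime and by no ramified prime ideal. We then have $\xi\eta=q\sqrt u\,N\mathfrak a$.

The ideal $(\sqrt u)\mathfrak a^2$ must have a totally positive generator. This happens for some $\mathfrak a$: if $u=r^2+s^2$, then $u+r\sqrt u$ is totally positive with norm $us^2$. So the admissible narrow classes of $\mathfrak a$ form a coset of the $2$-torsion subgroup. By genus theory there are $2^{\omega(\Delta)-1}$ of them.

Each narrow class contains $(\Delta^{-1/2}\log\upsilon+o(1))T$ integral ideals of norm at most $T$. Every integral ideal is uniquely the product of a positive integer, a squarefree product of ramified prime ideals, and an ideal $\mathfrak a$ as above. The first two factors do not affect admissibility. Removing them by Dirichlet convolution multiplies the density by $\zeta(2)^{-1}\prod_{p\mid\Delta}(1+1/p)^{-1}$.

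Each admissible $\mathfrak a$ gives two values of $\delta_0$ modulo $\upsilon^2$. Hence the number of $\delta_0$ modulo $\upsilon^2$ with $N\mathfrak a\le T$ is
$$(\gamma\Delta^{-1/2}\log\upsilon+o(1))T.\tag{7.4}$$

Next we determine when $q\delta_0$ is a square modulo $4$. This always holds if $4\mid q$.

Suppose that $u$ is even. Then $\delta_0=e_0+n_0\sqrt u$ with $e_0$ even and $n_0$ odd. If $q\delta_0\equiv(r+s\sqrt u)^2\pmod4$, then $r$ is even and $qn_0\equiv2rs\equiv0\pmod4$. So the condition is $4\mid q$.

Suppose that $u$ is odd. Then $2$ is unramified, so $q\equiv2\pmod4$ is impossible. We claim that exactly one odd class of $q$ modulo $4$ works.

- If $2$ splits, write $\delta_0=(d_1,d_2)\in\mathbb Z_2^2$ with, say, $d_1$ odd. The norm is $0$ or $1$ modulo $4$, so $d_2\equiv0$ or $d_1\pmod 4$. The class that works is $q\equiv d_1$.
- If $2$ is inert, then $\delta_0$ lies in the norm-one subgroup of $(\mathcal O_F/4)^\times$. This subgroup has order $6$ and consists of the three unit squares and their negatives. So exactly one of $\pm\delta_0$ is a square.

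In all cases the condition on $q$ is a congruence modulo $4$ of density $\frac12\sqrt{u/\Delta}$. So each $\delta_0$ gives $v/(2\sqrt\Delta\,N\mathfrak a)+O(1)$ values of $q$. Summing over $N\mathfrak a\le v/\sqrt u$ with (7.4) proves (7.3).

**Step 4: summation.** Along an orbit of $\langle\upsilon^2\rangle$, the number $h$ is constant and $\log\xi$ runs over a progression with difference $\log\upsilon$. Also
$$\int_0^h\lambda(\sigma,h-\sigma)\,d\sigma=\max\big(0,(1-h)(2h-1)\big).$$
So the sum of (7.2) over the members of an orbit with $\sigma,\tau\ge0$ is
$$\frac{16H}{\sqrt\Delta\,\xi\eta}\Big(\frac{L^2}{\log\upsilon}\max\big(0,(1-h)(2h-1)\big)+O(L\log L)\Big).$$
Sum over orbits by partial summation using (7.3), and divide by $2$. The number of generic quartics is
$$\frac12\cdot\frac{16}{\sqrt\Delta}\cdot\frac\gamma{2\Delta}\,HL^4\int_{1/2}^1h(1-h)(2h-1)\,dh+o(HL^4).$$
The integral equals $1/32$, which proves the proposition. ∎

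**Proof of (c).** Sum Proposition 7.1 over $\sqrt u<P_0$, and apply Proposition 6.1 to the remaining $u$. Letting $H\to\infty$ and then $P_0\to\infty$ gives
$$\lim_{H\to\infty}\frac{N_{C_4}(H)}{HL^4}=\frac3{4\pi^2}\sum_\Delta\Delta^{-3/2}\prod_{p\mid\Delta}\frac{2p}{p+1}.$$
Here $\Delta>1$ runs over the integers $u'$ and $8u'$, where $u'$ is a possibly empty product of distinct primes $\equiv1\pmod4$. Adding the term $\Delta=1$ turns the sum into an Euler product. Its factor at $2$ is $1+\frac43\cdot8^{-3/2}=1+\frac{\sqrt2}{24}$, and its factor at $p\equiv1\pmod4$ is $1+\frac2{(p+1)\sqrt p}$. So the limit is $c_C$. ∎
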